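\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}}
\newcommand{\pack}{\dim_{\mathrm P}}
\newcommand{\haus}{\dim_{\mathrm H}}
\newcommand{\aso}{\dim_{\mathrm A}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Dimensions of Cremer Julia sets in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the forward Julia set of every complex H\'enon map with a semi-Cremer periodic point has packing dimension 4, and that its slices by unstable manifolds have packing dimension 2. Nothing is assumed about the degree, the strength of the dissipation or the arithmetic of the rotation number. For an endomorphism of $\PP^k$, a semi-Cremer point forces the Julia set to have upper box dimension $2k$. We also treat non-linearisable points with rationally independent neutral eigenvalues in every direction. There the Julia set always has full Assouad dimension, and it has full upper box dimension under an arithmetic condition which holds for generic rotation vectors.
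\end{abstract}

\tableofcontents

\section{Introduction}

A Cremer point of a rational map is an irrationally indifferent periodic point at which the map cannot be linearised. Such a point is expected to make the Julia set as large as possible. Shishikura \cite{Sh} proved that the Julia set of $e^{2\pi i\alpha}z+z^2$ has Hausdorff dimension 2 for generic $\alpha$, and Cheraghi, DeZotti and Yang \cite{CDY} proved this for all non-Herman $\alpha$ of high type. Examples of positive area are due to Buff and Ch\'eritat \cite{BC}, see also \cite{QQ}. Fraser and Stuart \cite{FS} showed that every rational Julia set with a Cremer point has Assouad dimension 2.

This paper concerns the corresponding problem in several variables: does a non-linearisable neutral periodic point force the Julia set to have full dimension? The basic case is a complex H\'enon map with a \emph{semi-Cremer point}, where one eigenvalue is an irrational rotation and the other is a contraction. Firsova, Lyubich, Radu and Tanase \cite{FLRT,LRT} constructed invariant continua, called hedgehogs, through such points and studied their dynamics. For hyperbolic H\'enon maps the forward Julia set $J^+$ has Hausdorff dimension strictly between 2 and 4, see \cite{W}. We know of no earlier result which determines a dimension of $J^+$ from the presence of a semi-Cremer point.

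Our main result solves the problem for the packing dimension: \emph{every} semi-Cremer point forces every open piece of $J^+$ to have packing dimension 4. We also obtain full upper box dimension at semi-Cremer points of endomorphisms of $\PP^k$ and, under a generic arithmetic condition, at elliptic Cremer points, where all the eigenvalues are neutral. We do not determine the Hausdorff dimension. The local dynamics alone does not appear to suffice for that, since hedgehogs of general germs can have Hausdorff dimension 1, as shown by Biswas \cite{Bi}.

We use the technique from \cite[Section 6]{FS} of spreading a continuum around the fixed point by iterates which are close to rotations. A finite Poincar\'e normal form lets us follow the rotation, at distance $r$ from the fixed point, for a time which is an arbitrarily large power of $1/r$. This is what gives box dimension rather than Assouad dimension. To show that the Julia set is dense at the resulting scale we use the Green current. In the semi-Cremer case, a small disc carrying no mass would generate a wall of bounded orbits around the strong stable manifold. In the elliptic case we have no hedgehog, and we compare instead the mass of a disc through the fixed point with the mass of its image. For H\'enon maps the estimate is then transported along the strong stable manifold, which is dense in $J^+$.

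The notation $a\lesssim b$ means $a\leq Cb$, where $C$ may depend on the map, the chosen coordinates and any fixed open set or disc, but not on the scales $r,\delta$ or on the number of iterates.

\section{Definitions and background}

\subsection{Dimensions of sets}

For a bounded set $F\subset\mathbb R^m$, let $N_\epsilon(F)$ be the largest cardinality of an $\epsilon$-separated subset of $F$. The \emph{upper box dimension} is
\[
\ubox F=\limsup_{\epsilon\to0}\frac{\log N_\epsilon(F)}{\log(1/\epsilon)}.
\]
The \emph{packing dimension} $\pack F$ of an arbitrary set is the infimum of $\sup_i\ubox F_i$ over countable covers of $F$ by bounded sets $F_i$. The \emph{Assouad dimension} $\aso F$ is the infimum of those $s$ for which $N_\epsilon(F\cap B(x,r))\leq C(r/\epsilon)^s$ for some $C$, all $x\in F$ and all $0<\epsilon<r$. On manifolds we use these notions in charts. For bounded $F$,
\[
\haus F\leq\pack F\leq\ubox F\leq\aso F\leq m.
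\]
We need the following standard consequence of Baire's theorem, see \cite[Chapter 3]{Fa}.

\begin{lem}\label{baire}
Let $F$ be locally closed, and suppose that $\ubox(F\cap U)=s$ for every bounded open set $U$ meeting $F$. Then $\pack(F\cap U)=s$ for every open set $U$ meeting $F$.
\end{lem}

\subsection{H\'enon maps, endomorphisms and Julia sets}

A \emph{H\'enon map} is a finite composition $f$ of maps $(x,y)\mapsto(P(x)-ay,x)$ of $\CC^2$, where $a\neq0$ and $P$ is a polynomial of degree at least 2. Let $d$ be its degree, let $K^\pm$ be the sets of points with bounded forward and backward orbit, and put $J^\pm=\partial K^\pm$. The Green functions $G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$ are continuous, non-negative and plurisubharmonic, with zero sets $K^\pm$, and $G^\pm\circ f^{\pm1}=d\cdot G^\pm$. The \emph{Green current} $T=dd^cG^+$ has support $J^+$. The set $K^+\cap K^-$ is compact, and the forward orbit of a bounded subset of $K^+$ is bounded. There are finitely many periodic points of each period. Saddle periodic points exist, and their unstable manifolds are copies of $\CC$ contained in $J^-$. See \cite{FM,BS,BLS,Si} for these facts. We also use the following result, see \cite[Section 9]{BLS} and \cite[Lemma 5.1]{DL}.

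\begin{thm}\label{cross}
Let $q$ be a saddle periodic point of a H\'enon map and let $\Delta\subset\CC^2$ be an embedded holomorphic disc. If $G^+|_\Delta$ is not harmonic, then $\Delta$ has a transverse intersection with $W^s(q)$. If $G^-|_\Delta$ is not harmonic, then $\Delta$ has a transverse intersection with $W^u(q)$.
\end{thm}

Now let $f$ be a holomorphic endomorphism of $\PP^k$ of degree $d\geq2$, with homogeneous lift $F$, and let $\pi\colon\CC^{k+1}\setminus\{0\}\to\PP^k$ be the projection. The function $G=\lim d^{-n}\log\|F^n\|$ is continuous and plurisubharmonic on $\CC^{k+1}\setminus\{0\}$. It satisfies $G\circ F=d\cdot G$ and $G(tv)=G(v)+\log|t|$. The Green current is defined by $\pi^*T=dd^cG$. Its support is the \emph{Julia set}, the complement of the largest open set on which the iterates form a normal family, see \cite{U,Si}.

We treat the two settings together. We write $k$ for the complex dimension and $J(f)=\operatorname{supp}T$, so that $k=2$ and $J(f)=J^+$ for a H\'enon map. In both settings $T$ has continuous local potentials, $f^*T=d\cdot T$, and $J(f)$ is totally invariant. Neither $T$ nor $J(f)$ changes when $f$ is replaced by an iterate.

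\subsection{Cremer points}

Let $p\in J(f)$ have period $m$. Suppose that $Df^m(p)$ has eigenvalues $e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_\ell}$, where $1,\alpha_1,\dots,\alpha_\ell$ are linearly independent over $\mathbb Q$, and that the remaining $k-\ell$ eigenvalues have modulus in $(0,1)$. We call $p$ a \emph{semi-Cremer point} if $\ell=1<k$, and an \emph{elliptic Cremer point} if $\ell=k$. The requirement $p\in J(f)$ excludes the linearisable, or Siegel, case. We call $\alpha=(\alpha_1,\dots,\alpha_\ell)$ the \emph{rotation vector}.

The next theorem is due to P\'erez-Marco \cite{PM} for $k=1$ and to Firsova, Lyubich, Radu and Tanase \cite{FLRT} for $k=2$. In general it follows from \cite{PM} and \cite[Theorem A]{LRT}, which conjugates the dynamics on a centre manifold to a holomorphic germ in one variable.

\begin{thm}\label{hedgehog}
Let $f$ be a germ of a biholomorphism of $(\CC^k,0)$ with one eigenvalue $e^{2\pi i\alpha}$, $\alpha\notin\mathbb Q$, and $k-1$ eigenvalues of modulus less than 1. Every neighbourhood of $0$ contains a compact connected set $H\neq\{0\}$ with $0\in H$ and $f(H)=H$.
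\end{thm}

We say that $\alpha$ is \emph{$(\delta,N)$-dense} if every point of the torus $\{|z_1|=\dots=|z_\ell|=1\}$ lies within distance $\delta$, in the maximum norm, of $(e^{2\pi in\alpha_1},\dots,e^{2\pi in\alpha_\ell})$ for some integer $0\leq n\leq N$. By Kronecker's theorem, for every $\delta>0$ a rotation vector as above is $(\delta,N)$-dense for some $N$. We call $\alpha$ \emph{tame} if there is $\sigma\geq1$ such that $\alpha$ is $(\delta,\delta^{-\sigma})$-dense for a sequence of $\delta$ tending to 0.

Since only a sequence of scales is required, this is much weaker than a Diophantine condition. In particular, \emph{every irrational number is tame}. Indeed, $|\alpha-a/q|<q^{-2}$ for infinitely many reduced fractions $a/q$, and for each of them $\alpha$ is $(10/q,q)$-dense.

\section{Main results: dimensions of Cremer Julia sets}

We begin with H\'enon maps.

\begin{thm}\label{henon}
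Let $f$ be a H\'enon map with a semi-Cremer point.
\begin{enumerate}[label=(\roman*)]
\item For every open set $U\subset\CC^2$ meeting $J^+$, we have $\pack(J^+\cap U)=4$.
\item If $\Delta\subset\CC^2$ is an embedded holomorphic disc on which $G^+$ is not harmonic, then $\pack(J^+\cap\Delta)=2$.
\item For every saddle periodic point $q$, we have $\pack(J^+\cap W^u(q))=2$. In particular, $\pack(J^+\cap J^-)\geq2$.
\end{enumerate}
\end{thm}

Theorem \ref{henon} is proved in Section \ref{henonproof}. The next result is local at the periodic point and applies in every dimension.

\begin{thm}\label{general}
Let $f$ be a H\'enon map or an endomorphism of $\PP^k$ of degree at least 2. Let $p$ be a periodic point and let $U$ be a relatively compact neighbourhood of $p$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is a semi-Cremer point, then $\ubox(J(f)\cap U)=2k$.
\item If $p$ is an elliptic Cremer point with tame rotation vector, then $\ubox(J(f)\cap U)=2k$.
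\item If $p$ is any elliptic Cremer point, then $\aso(J(f)\cap U)=2k$.
\end{enumerate}
\end{thm}

Theorem \ref{general} is proved in Section \ref{generalproof}. When $k=1$, part (iii) is \cite[Theorem 3.3]{FS}, and part (ii) strengthens it because tameness is then automatic. For $k\geq2$ we do not know whether tameness can be dropped from part (ii).

Finally, the hypotheses of both theorems are generic among maps with a neutral fixed point. For $\lambda,\mu\neq0$, consider the quadratic H\'enon map
\[
f_{\lambda,\mu}(x,y)=\big((\lambda+\mu)x+x^2-\lambda\mu y,\;x\big),
\]
which fixes $0$ with eigenvalues $\lambda$ and $\mu$.

\begin{prop}\label{generic}
\begin{enumerate}[label=(\roman*)]
\item Fix $0<|\mu|<1$. For a residual set of $\lambda$ in the unit circle, $0$ is a semi-Cremer point of $f_{\lambda,\mu}$.
\item For a residual set of $(\lambda,\mu)$ in the unit torus, $0$ is an elliptic Cremer point of $f_{\lambda,\mu}$ with tame rotation vector.
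\end{enumerate}
\end{prop}

The short proof is in Section \ref{genericproof}.

\section{Density near a Cremer point: proof of Theorem \ref{general}}\label{generalproof}

\subsection{Preliminary estimates}\label{prelim}

The first lemma says that the iterates are uniformly controlled on discs which carry no mass. For $\PP^k$ the argument is Ueda's \cite{U}. Distances are Euclidean on $\CC^2$ and Fubini--Study on $\PP^k$, and $\DD$ is the unit disc.

\begin{lem}\label{schwarz}
For every compact set $Q$ there is $C_Q>0$ with the following property. If $\varphi\colon\DD\to Q$ is holomorphic, $\varphi^*T=0$, and the forward orbit of $\varphi(0)$ stays in $Q$, then
\[
\operatorname{dist}\big(f^n(\varphi(t)),f^n(\varphi(0))\big)\leq C_Q|t|\qquad(n\geq0,\ |t|\leq1/2).
\]
\end{lem}

\begin{proof}
For a H\'enon map, $G^+\circ\varphi$ is harmonic, non-negative and zero at $0$, so it vanishes identically. Thus $\varphi(\DD)\subset K^+\cap Q$. The maps $f^n\circ\varphi$ are therefore bounded by a constant depending only on $Q$, and Cauchy's estimate applies.

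For $\PP^k$, choose a holomorphic lift $\tilde\varphi\colon\DD\to\CC^{k+1}\setminus\{0\}$. The function $G\circ\tilde\varphi$ is harmonic, so it equals $\operatorname{Re}h$ with $h$ holomorphic. The maps $F^n\circ(e^{-h}\tilde\varphi)$ lift $f^n\circ\varphi$ and take values in $\{G=0\}$, a compact subset of $\CC^{k+1}\setminus\{0\}$. Their derivatives are uniformly bounded for $|t|\leq1/2$, and the derivative of $\pi$ is bounded on $\{G=0\}$.
\end{proof}

Let $p$ be a semi-Cremer or elliptic Cremer point. After passing to an iterate, $p$ is fixed. This preserves tameness: if $\alpha$ is $(\delta,N)$-dense, then $m\alpha$ is $(m\delta,N)$-dense. Choose coordinates $x=(z,w)\in\CC^\ell\times\CC^{k-\ell}$ centred at $p$ in which
\[
Df(0)(z,w)=(\Lambda z,Aw),\qquad\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_\ell),\quad\lambda_j=e^{2\pi i\alpha_j}.
\]
We use the maximum norm $|z|$ on $\CC^\ell$ and a norm on $\CC^{k-\ell}$ for which $\theta:=\|A\|<1$. In the elliptic case there is no variable $w$, and we put $\theta=0$. Set $\|x\|=\max\{|z|,\|w\|\}$ and $P(r)=\{\|x\|\leq r\}$. We write $z(x)$ and $w(x)$ for the components of $x$.

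Fix an integer $M\geq2$. The following is a case of Poincar\'e's classical normal form.

\begin{lem}\label{normal}
After a local change of coordinates tangent to the identity,
\[
z(f(x))=\Lambda z(x)+E(x),\qquad |E(x)|\lesssim\|x\|^M,\qquad\|DE(x)\|\lesssim\|x\|^{M-1}.
\]
\end{lem}

\begin{proof}
Consider the operator $h\mapsto h\circ Df(0)-\lambda_jh$ on homogeneous polynomials of degree $m\geq2$. Its eigenvalues are $\nu-\lambda_j$, where $\nu$ is a product of $m$ eigenvalues of $Df(0)$. If a contracting eigenvalue occurs in this product, then $|\nu|<1$. Otherwise $\nu\neq\lambda_j$ by rational independence. So the operator is invertible. Correcting $z_j$ in degrees $2,\dots,M-1$ in turn gives a polynomial $\zeta_j=z_j+O(\|x\|^2)$ with $\zeta_j\circ f=\lambda_j\zeta_j+O(\|x\|^M)$. Take $(\zeta,w)$ as the new coordinates.
\end{proof}

We work in these coordinates from now on, and constants may depend on $M$. Put $\kappa=(1+\theta)/2$ and choose $\eta>0$ so small that
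\begin{equation}\label{eta}
\theta+2\eta<1,\qquad2\eta\leq1-\kappa=\kappa-\theta,\qquad\kappa(1+\eta)^{M-1}<1.
\end{equation}
Choose $R>0$ so that $P(5R)$ and its image lie in the chart, $T$ has a continuous potential $u$ near both sets, and $f-Df(0)$ is $\eta$-Lipschitz on $P(5R)$.

Call a triple $(\delta,N,r)$ of positive numbers \emph{admissible} if
\begin{equation}\label{admissible}
N\geq1,\qquad\alpha\text{ is $(\delta,N)$-dense},\qquad Nr^{M-1}\leq\delta.
\end{equation}
We always take $\delta$ sufficiently small, which forces $r$ to be small too.

\begin{lem}\label{rotation}
Let $(\delta,N,r)$ be admissible. If $x\in P(3r)$ and $0\leq n\leq N$, then $f^n(x)\in P(4r)$ and
\[
|z(f^n(x))-\Lambda^nz(x)|\lesssim\delta r.
\]
\end{lem}

\begin{proof}
On $P(R)$ we have $\|w(f(x))\|\leq(\theta+\eta)\|x\|\leq\|x\|$. Together with Lemma \ref{normal}, this gives $\|f(x)\|\leq\|x\|+C\|x\|^M$. While the orbit stays in $P(4r)$, each step therefore adds at most $C(4r)^M$ to the norm and to the deviation from the rotation. The total after at most $N$ steps is at most $C4^M\delta r$. This is less than $r$ for small $\delta$, and both assertions follow by induction.
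\end{proof}

In the semi-Cremer case we need strong stable discs. Their construction is the usual Hadamard--Perron argument, which we include in order to obtain estimate \eqref{vertical}.

\begin{lem}\label{stable}
Suppose that the forward orbit of $x$ stays in $P(R)$ and that $\|w'\|\leq R$. There is a unique point $y=Y(x,w')$ with $w(y)=w'$ and
\begin{equation}\label{shadow}
\|f^n(y)-f^n(x)\|\leq2\kappa^n\|w'-w(x)\|\qquad(n\geq0).
\end{equation}
It depends continuously on $(x,w')$. If $\|x\|,\|w'\|\leq4r$, then
\begin{equation}\label{vertical}
|z(y)-z(x)|\lesssim r^M.
\end{equation}
\end{lem}

\begin{proof}
Put $x_n=f^n(x)$, $b=w'-w(x)$ and $\tilde f=f-Df(0)$. Consider sequences $e_n=(a_n,b_n)$ with $\|e\|_*:=\sup_n\kappa^{-n}\|e_n\|\leq2\|b\|$. For these, $x_n+e_n\in P(5R)$. Write $D_j=\tilde f(x_j+e_j)-\tilde f(x_j)$ and define a new sequence by
\[
a_n'=-\sum_{j\geq n}\Lambda^{n-1-j}z(D_j),\qquad b_n'=A^nb+\sum_{j<n}A^{n-1-j}w(D_j).
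\]
Since $\|D_j\|\leq\eta\kappa^j\|e\|_*$,
\[
\kappa^{-n}|a_n'|\leq\frac{\eta\|e\|_*}{1-\kappa},\qquad\kappa^{-n}\|b_n'\|\leq\|b\|+\frac{\eta\|e\|_*}{\kappa-\theta}.
\]
By \eqref{eta}, the map $e\mapsto e'$ preserves our set of sequences. The same estimates applied to differences show that it is a contraction with ratio $1/2$. Its fixed points are exactly the sequences in this set for which $b_0=b$ and $x_n+e_n$ is an orbit. This proves existence and uniqueness. Continuity follows from uniqueness and compactness, because \eqref{shadow} passes to limits.

Suppose that $\|x\|,\|w'\|\leq4r$. Then $x_n$ and $y_n=f^n(y)$ have norm $\lesssim(1+\eta)^nr$. We have $a_{n+1}=\Lambda a_n+E(y_n)-E(x_n)$ and $a_n\to0$. Hence, by Lemma \ref{normal} and \eqref{eta},
\[
|a_0|\leq\sum_{n\geq0}|E(y_n)-E(x_n)|\lesssim\sum_{n\geq0}\big((1+\eta)^nr\big)^{M-1}\kappa^nr\lesssim r^M.\qedhere
\]
\end{proof}

For an admissible triple, $r^M\leq\delta r$. We fix $C_0\geq1$ so that the errors in Lemma \ref{rotation} and in \eqref{vertical} are both at most $C_0\delta r$.

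We end with two elementary observations. First, if $\Phi$ is continuous on a closed ball $\overline B(a,\rho)\subset\CC^\ell$ and $|\Phi(z)-\Lambda z|\leq e<\rho$ there, then
\begin{equation}\label{brouwer}
\Phi\big(\overline B(a,\rho)\big)\supset\overline B(\Lambda a,\rho-e).
\end{equation}
Indeed, for $b$ in the ball on the right, $z\mapsto z+\Lambda^{-1}(b-\Phi(z))$ maps $\overline B(a,\rho)$ into itself, and so has a fixed point by Brouwer's theorem. The second observation is where the assumption $p\in J(f)$ is used.

\begin{lem}\label{wall}
Let $s_1,\dots,s_\ell,s\in(0,R]$. Some point of the set $\{|z_j|=s_j\text{ for all }j,\ \|w\|\leq s\}$ has a forward orbit which leaves $P(R)$.
\end{lem}

\begin{proof}
Suppose not, and let $V=\{|z_j|\leq s_j\text{ for all }j,\ \|w\|\leq s\}$. If $f^n(V)\subset P(R)$, then $f^{n+1}$ maps $V$ holomorphically into the chart. The maximum principle in the variables $z_j$, applied to the plurisubharmonic function $\|f^{n+1}\|$, gives $f^{n+1}(V)\subset P(R)$. So all orbits starting in $V$ stay in $P(R)$. As $V$ is a neighbourhood of $p$, this contradicts $p\in J(f)$.
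\end{proof}

\subsection{Semi-Cremer points}

Here $\ell=1$, and we write $\lambda=\lambda_1$.

\begin{prop}\label{semi}
There is $L\geq1$ such that the following holds for every admissible triple $(\delta,N,r)$ with $\delta$ sufficiently small. If $g\colon B(z_0,L\delta r)\to\CC^{k-1}$ is holomorphic and its graph lies in $P(r)$, then the restriction of $T$ to this graph is non-zero. In particular, the graph meets $J(f)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{schwarz} with $Q=P(R)$. It gives $c\in(0,1/2)$ with the following property: if $\varphi\colon\DD\to P(R)$ satisfies $\varphi^*T=0$ and the orbit of $\varphi(0)$ stays in $P(R/3)$, then the orbit of $\varphi(t)$ stays in $P(R/2)$ whenever $|t|\leq c$. Put
\[
C_1=2C_0+1,\qquad L=16C_1/c,\qquad\rho=cL\delta r/2=8C_1\delta r.
\]

\emph{Step 1: a bounded orbit on the graph.} Fix a set $H\subset P(R/4)$ from Theorem \ref{hedgehog}, independently of the triple. We claim that $\|w\|\leq|z|$ on $H$. If $x\in P(R)$ and $\|w(x)\|\leq|z(x)|$, then
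\begin{equation}\label{cone}
\|w(f(x))\|\leq(\theta+\eta)\|x\|\leq(1-\eta)\|x\|\leq|z(f(x))|.
\end{equation}
So a point of $H$ with $\|w\|>|z|$ has a backward orbit in $H$ along which $\|w\|>|z|$. The norm then grows by a factor of at least $(\theta+\eta)^{-1}$ at each backward step. This is impossible, and the claim follows.

Since $H$ is connected and $H\neq\{0\}$, the function $|z|$ takes every value in $[0,r]$ on $H$ when $r$ is small. Choose $h\in H$ with $|z(h)|=|z_0|$, so that $h\in P(r)$. Choose $n\leq N$ with $|\lambda^nz(h)-z_0|\leq\delta r$. By Lemma \ref{rotation}, the point $x=f^n(h)$ lies in $H\cap P(4r)$, and $|z(x)-z_0|\leq(C_0+1)\delta r$.

By \eqref{vertical}, the continuous map $\zeta\mapsto z(Y(x,g(\zeta)))$ sends $\overline B(z_0,C_1\delta r)$ into itself. Let $z_1$ be a fixed point. Then $(z_1,g(z_1))=Y(x,g(z_1))$, and by \eqref{shadow} the orbit of this point stays in $P(R/4+10r)\subset P(R/3)$.

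\emph{Step 2: a disc of bounded orbits.} Suppose that the restriction of $T$ to the graph is zero. Since $C_1<L/2$, the function $g$ is defined on $B(z_1,L\delta r/2)$. Parametrise the graph over this disc by $\DD$. By the choice of $c$, the orbit of $(\zeta,g(\zeta))$ stays in $P(R/2)$ for every $\zeta\in\overline B(z_1,\rho)$.

\emph{Step 3: a wall of bounded orbits.} Fix $w'$ with $\|w'\|\leq r$. For $0\leq n\leq N$ and $\zeta\in\overline B(z_1,\rho)$, define
\[
\Phi_n(\zeta)=z\Big(Y\big(f^n(\zeta,g(\zeta)),w'\big)\Big).
\]
By Step 2 and Lemma \ref{stable}, $\Phi_n$ is well defined and continuous. Since $f^n(\zeta,g(\zeta))\in P(4r)$, the orbit of $(\Phi_n(\zeta),w')$ stays in $P(R/2+10r)\subset P(R)$. Lemma \ref{rotation} and \eqref{vertical} give
\[
|\Phi_n(\zeta)-\lambda^n\zeta|\leq2C_0\delta r\leq\rho/2.
\]
By \eqref{brouwer}, the image of $\Phi_n$ contains $\overline B(\lambda^nz_1,\rho/2)$. As $\delta|z_1|\leq\delta r\leq\rho/4$, these discs, for $0\leq n\leq N$, cover the circle $|z|=|z_1|+\rho/4$. Thus every point of
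\[
\{|z|=|z_1|+\rho/4,\ \|w\|\leq r\}
\]
has its forward orbit in $P(R)$. This contradicts Lemma \ref{wall}.
\end{proof}

\subsection{Elliptic Cremer points}

Now $\ell=k$, so that $x=z$ and balls are polydiscs.

\begin{prop}\label{elliptic}
There is $L\geq1$ such that, for every admissible triple $(\delta,N,r)$ with $\delta$ sufficiently small, every point of $P(r)$ lies within distance $L\delta r$ of $J(f)$.
\end{prop}

\begin{proof}
Put $\rho=C_0\delta r$ and $L=4C_0$. By continuity it suffices to consider points $a\in P(r)$ with all coordinates non-zero. Suppose that $\overline B(a,4\rho)$ misses $J(f)$. By Lemma \ref{rotation} and \eqref{brouwer},
\[
f^n\big(\overline B(a,4\rho)\big)\supset\overline B(\Lambda^na,3\rho)\qquad(0\leq n\leq N).
\]
The sets on the left miss $J(f)$, by total invariance. Every point of the torus
\[
\TT=\{z:|z_j|=|a_j|\text{ for all }j\}
\]
is within distance $\delta r\leq\rho$ of some $\Lambda^na$ with $n\leq N$. Hence the open $2\rho$-neighbourhood $\Omega$ of $\TT$ misses $J(f)$. The potential $u$ is pluriharmonic on $\Omega$, so $d^cu$ is a smooth closed 1-form there.

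Let $\psi$ be holomorphic near $\overline\DD$, with values in $P(R)$ and with $\psi(\partial\DD)\subset\Omega$. The subharmonic function $u\circ\psi$ is harmonic near $\partial\DD$, and Stokes' theorem gives
\[
m(\psi):=\int_\DD\psi^*T=\int_{\partial\DD}\psi^*d^cu.
\]
Thus $m(\psi)$ depends only on the free homotopy class of the loop $\psi|_{\partial\DD}$ in $\Omega$.

For $b\in\TT$, let $\varphi_b(t)=tb$. The boundary loops of $\varphi_b$ and $\Lambda\varphi_b$ are homotopic in $\TT$, since $\Lambda$ can be joined to the identity through diagonal unitary matrices. The boundary loops of $\Lambda\varphi_b$ and $f\circ\varphi_b$ differ by at most $\rho$, by Lemma \ref{rotation}, so the straight line homotopy between them lies in $\Omega$. Therefore $m(f\circ\varphi_b)=m(\varphi_b)$. On the other hand, $f^*T=d\cdot T$ gives $m(f\circ\varphi_b)=d\cdot m(\varphi_b)$. Since $d>1$ and $T$ is positive, we conclude that $\varphi_b^*T=0$ on $\DD$.

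The centre $\varphi_b(0)=p$ is fixed. So Lemma \ref{schwarz} gives $c>0$ such that the orbit of $cb$ stays in $P(R)$ for every $b\in\TT$. This contradicts Lemma \ref{wall} with $s_j=c|a_j|$.
\end{proof}

\subsection{Counting: proof of Theorem \ref{general} parts (i)--(iii)}\label{counting}

Let $(\delta,N,r)$ be admissible, with $\delta$ small, and put $\epsilon=L\delta r$. Proposition \ref{semi}, applied to constant functions $g$, and Proposition \ref{elliptic} show that in both cases
\begin{equation}\label{dense}
\text{every point of $P(r/2)$ lies within distance $\epsilon$ of $J(f)$.}
\end{equation}
It follows that
\begin{equation}\label{count}
N_\epsilon\big(J(f)\cap P(r)\big)\gtrsim(r/\epsilon)^{2k}\gtrsim\delta^{-2k}.
\end{equation}

For every small $\delta$ we can choose $N$ by Kronecker's theorem, and then $r$ so small that the triple is admissible and $P(r)\subset U$. Since $r/\epsilon\to\infty$ as $\delta\to0$, estimate \eqref{count} proves part (iii).

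Now suppose that $\alpha$ is tame, with exponent $\sigma$. This is automatic in part (i). Along a sequence $\delta\to0$ we have admissible triples with
\begin{equation}\label{scales}
N=\delta^{-\sigma},\qquad r=\delta^\tau,\qquad\epsilon=L\delta^{1+\tau},\qquad\text{where }\tau=\frac{\sigma+1}{M-1}.
\end{equation}
Then \eqref{count} gives $\ubox(J(f)\cap U)\geq2k/(1+\tau)$. The left hand side does not depend on the coordinates, and $\tau\to0$ as $M\to\infty$. This proves parts (i) and (ii).

\section{H\'enon maps: proof of Theorem \ref{henon}}\label{henonproof}

We may assume that the semi-Cremer point $p$ is fixed, with eigenvalues $\lambda$ and $\mu$, so that $\theta=|\mu|$. Its strong stable manifold $W^{ss}(p)$ is an invariant injectively immersed copy of $\CC$. Every $y\in W^{ss}(p)$ satisfies $\|f^n(y)\|\lesssim\kappa^n$ for large $n$, in the coordinates of Section \ref{prelim}.

\subsection{The strong stable manifold}

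\begin{lem}\label{transverse}
Every embedded holomorphic disc $\Delta$ on which $G^+$ is not harmonic has a transverse intersection with $W^{ss}(p)$. In particular, $W^{ss}(p)$ meets every open set which meets $J^+$.
\end{lem}

\begin{proof}
The restriction of $G^-$ to $W^{ss}(p)$ is non-negative and vanishes at $p$. If it were harmonic, it would vanish identically. Then the entire curve $W^{ss}(p)$ would lie in the compact set $K^+\cap K^-$, which is impossible.

Let $q$ be a saddle periodic point. By Theorem \ref{cross}, $W^{ss}(p)$ has a transverse intersection with $W^u(q)$. By the inclination lemma and the invariance of $W^{ss}(p)$, every compact disc in $W^s(q)$ is a $C^1$ limit of discs in $W^{ss}(p)$. Theorem \ref{cross} also shows that $\Delta$ has a transverse intersection with $W^s(q)$, and the first assertion follows. For the second, $G^+$ is not pluriharmonic on any open set meeting $J^+=\operatorname{supp}T$, so such a set contains a disc $\Delta$ as above.
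\end{proof}

Put
\[
\beta=\frac2{|\mu|},\qquad\gamma=\frac{\log\beta}{\log(1/\kappa)}.
\]
These two numbers do not depend on $M$. After shrinking $R$, we may assume that $f$ and $f^{-1}$ are $\beta$-Lipschitz on $P(2R)$.

Let $y\in W^{ss}(p)$ be a point whose forward orbit lies in $P(R)$. For each small $r$ we can choose an integer $n=\log(1/r)/\log(1/\kappa)+O(1)$ such that
\begin{equation}\label{time}
f^n(y)\in P(r/4),\qquad\beta^n\lesssim r^{-\gamma}.
\end{equation}
Below, $\delta\to0$ along the sequence in \eqref{scales}, and $r$, $\epsilon$ and $\tau$ are as defined there. The distortion caused by these $n$ iterates is a fixed power of $r$, and hence an arbitrarily small power of $\delta$.

\subsection{The forward Julia set: proof of Theorem \ref{henon} part (i)}

Let $U$ be a bounded open set meeting $J^+$, and fix $M$ so large that $\gamma\tau<1$. By Lemma \ref{transverse}, there is $y\in U\cap W^{ss}(p)$. Each iterate of $f$ preserves $J^+$ and is bi-Lipschitz on bounded sets. So we may replace $U$ and $y$ by their images under a fixed iterate, and assume that the orbit of $y$ lies in $P(R)$.

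Choose $n$ as in \eqref{time}, and let $V$ be the ball of radius $r^{\gamma+1}$ about $f^n(y)$. For small $\delta$ we have $V\subset P(r/2)$. By induction on $j\leq n$, the set $f^{-j}(V)$ lies within distance $\beta^jr^{\gamma+1}\lesssim r$ of $f^{n-j}(y)$. In particular, all these sets lie in $P(2R)$, and $f^{-n}(V)\subset U$.

By \eqref{dense}, the set $J^+\cap V$ contains
\[
\gtrsim\big(r^{\gamma+1}/\epsilon\big)^4\gtrsim\delta^{-4(1-\gamma\tau)}
\]
points which are $\epsilon$-separated. Their images under $f^{-n}$ lie in $J^+\cap U$ and have mutual distances at least $\beta^{-n}\epsilon\gtrsim\delta^{1+\tau+\gamma\tau}$. Hence
\[
\ubox(J^+\cap U)\geq\frac{4(1-\gamma\tau)}{1+\tau+\gamma\tau}.
\]
Letting $M\to\infty$ gives $\ubox(J^+\cap U)=4$. Part (i) now follows from Lemma \ref{baire}.

\subsection{Slices: proof of Theorem \ref{henon} parts (ii) and (iii)}

Let $\varphi\colon\DD\to\Delta$ be a holomorphic parametrisation, and let $Z$ be the support of $\varphi^*T$. It is non-empty and relatively closed in $\DD$, and $\varphi(Z)\subset J^+\cap\Delta$. By Lemma \ref{baire}, it suffices to prove that $\ubox(Z\cap V)=2$ for every open disc $V\subset\DD$ meeting $Z$.

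Fix $M$ so large that $(4\gamma+4)\tau<1$. By Lemma \ref{transverse}, there is $t_0\in V$ such that $\Delta$ crosses $W^{ss}(p)$ transversally at $y=\varphi(t_0)$. Replacing $\varphi$ by $f^m\circ\varphi$ does not change $Z$. Since $|\mu|<|\lambda|$, the forward images of a tangent line transverse to $W^{ss}(p)$ converge to the neutral eigenline at $p$. We may therefore assume that the orbit of $y$ lies in $P(R)$ and that $\varphi'(t_0)$ lies in the cone $\{|dw|\leq|dz|\}$. Exactly as in \eqref{cone}, $Df$ preserves this cone on $P(R)$ and multiplies $|dz|$ on it by at least $1-\eta\geq\beta^{-1}$.

Choose $n$ as in \eqref{time}, and put $\psi=f^n\circ\varphi$ and $h=z\circ\psi$. Then
\[
|h'(t_0)|\gtrsim\beta^{-n}\gtrsim r^\gamma.
\]
For small $\delta$, the disc $V'=B(t_0,r^{\gamma+2})$ lies in $V$, and $\psi(V')\subset P(r/2)$ by \eqref{time}. In particular, $|h|\leq1$ on $V'$. By Landau's theorem, or directly from Cauchy's estimates and Rouch\'e's theorem, $h$ has an inverse branch with values in $V'$ on a disc about $h(t_0)$ of radius
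\[
\gtrsim\big(|h'(t_0)|\,r^{\gamma+2}\big)^2\gtrsim r^{4\gamma+4}.
\]
Thus $\psi(V')$ contains a holomorphic graph over a disc of radius $r^{4\gamma+5}$, and this graph lies in $P(r/2)$.

Inside that disc we can place
\[
\gtrsim\big(r^{4\gamma+5}/\epsilon\big)^2\gtrsim\delta^{-2(1-(4\gamma+4)\tau)}
\]
discs of radius $\epsilon$ at mutual distances at least $\epsilon$. By Proposition \ref{semi}, the restriction of $T$ to the graph over each of them is non-zero. Since $\psi^*T=d^n\varphi^*T$, each of them contains $h(t)$ for some $t\in Z\cap V'$. The Lipschitz constant of $h$ on $V'$ is $\lesssim r^{-\gamma}$, so these points $t$ have mutual distances $\gtrsim\epsilon r^\gamma$. Therefore
\[
\ubox(Z\cap V)\geq\frac{2\big(1-(4\gamma+4)\tau\big)}{1+\tau+\gamma\tau}.
\]
Letting $M\to\infty$ proves part (ii).

For part (iii), the argument at the start of the proof of Lemma \ref{transverse}, with time reversed, shows that $G^+$ is not harmonic on $W^u(q)$. Part (ii) applied to a large disc in $W^u(q)$ gives $\pack(J^+\cap W^u(q))=2$. The last assertion holds because $W^u(q)\subset J^-$.

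\section{Generic parameters: proof of Proposition \ref{generic}}\label{genericproof}

Having an unbounded forward orbit is an open condition jointly in the point and the parameter. The origin lies in $J^+$ exactly when such points occur within distance $1/m$ of it for every $m$. So the set $\mathcal G$ of parameters $(\lambda,\mu)$ for which $0\in J^+$ is a $G_\delta$ set.

Let $\lambda\neq\mu$, let $(z,w)$ be linear coordinates which diagonalise the derivative of $f=f_{\lambda,\mu}$ at $0$, and suppose that $\lambda^q=1$ and $0\notin J^+$. The iterates are then uniformly bounded near $0$. A subsequence of the averages $n^{-1}\sum_{j<n}\lambda^{-j}z\circ f^j$ converges to a holomorphic function $\zeta$ with linear part $z$ and $\zeta\circ f=\lambda\zeta$.

If $|\mu|<1$, then $f^q$ preserves the level curves of $\zeta$. By the implicit function theorem, it has a fixed point on each level curve close to $0$. This contradicts the finiteness of the set of fixed points of $f^q$. If $\mu$ is also a root of unity, the same averaging applied to $w$ linearises $f$. Some iterate of $f$ is then the identity, which is again impossible. So $\mathcal G$ meets the circle in (i) and the torus in (ii) in dense, and hence residual, sets. Rational independence is also a residual condition, and (i) follows.

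It remains to show that tame vectors are residual in $(\mathbb R/\mathbb Z)^2$. Let $O_m$ be the interior of the set of $\alpha$ which are $(\delta,\delta^{-3})$-dense for some $\delta<1/m$. Take a large $q$, distinct primes $q_1,q_2\in[q,2q]$, and a vector $(a_1/q_1,a_2/q_2)$ with $q_j\nmid a_j$. Its first $q_1q_2$ multiples fill the whole grid $(q_1^{-1}\mathbb Z/\mathbb Z)\times(q_2^{-1}\mathbb Z/\mathbb Z)$. Hence this vector, and all vectors close enough to it, are $(4/q,4q^2)$-dense. Since $4q^2\leq(q/4)^3$ for large $q$, the vector lies in $O_m$. Thus each $O_m$ is open and dense. Every vector in $\bigcap_mO_m$ is tame, which proves (ii).

\end{document}
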